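\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}

\title{Ordering and exact multiplicity of solutions for Monge--Amp\`ere equations of Gelfand and concave--convex type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gelfand problem $\det D^2u=\lambda e^{-u}$, with zero boundary data in an arbitrary bounded convex domain of $\R^n$, has exactly two, one or no solutions, according to whether $\lambda$ is below, at or above a critical value. The same holds for the concave--convex problem $\det D^2u=\lambda|u|^q+|u|^p$, for all $0\le q<n<p$, and for a class of other nonlinearities. The proof rests on an ordering principle for Monge--Amp\`ere equations which do not satisfy the comparison principle.
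\end{abstract}

\section{Introduction}

We determine the number of nonzero convex solutions of the Dirichlet problem
\begin{equation}\label{P}
\det D^2u=\lambda f(-u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{$\mathcal P_\lambda$}
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is any bounded open convex set, $\lambda>0$, and $f$ is increasing. The model cases are the nonlinearity $f(s)=e^s$ of Gelfand \cite{Ge} and the nonlinearity $f(s)=s^q+s^p$, $q<n<p$, which corresponds to that of Ambrosetti, Brezis and Cerami \cite{ABC}.

Problem \eqref{P} is a Bellman equation of stochastic control, since for convex $u$
$$
n(\det D^2u)^{1/n}=\inf\{\mathrm{tr}(AD^2u)\::\:A>0,\ \det A=1\}.
$$
The operator is not uniformly elliptic, and the right-hand side has the wrong monotonicity for the comparison principle. P.-L. Lions \cite{Li} showed that the operator has a principal eigenvalue, which corresponds to $f(s)=s^n$. Tso \cite{Ts} obtained a solution for $f(s)=s^p$, $p\ne n$, and proved that it is unique if $p<n$. Le \cite{Le} extended the existence and eigenvalue theory to general convex domains. For $p>n$, after partial results in \cite{Hu}, \cite{CHX}, uniqueness was recently proved by Zhou in every bounded convex domain (we quote this result from \cite{Gu}).

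When $f(s)/s^n$ is large both near zero and near infinity, uniqueness fails. For $f(s)=e^s$ in smooth uniformly convex domains, the work of Jacobsen \cite{Ja} and of Zhang and Wang \cite{ZW} gives a critical value of $\lambda$, with {\it at least} two solutions below it and none above it. See \cite{Da}, \cite{GZZ} for bifurcation results of this kind with other nonlinearities. In a ball the solutions of the Gelfand problem are radial \cite{ZW}, and they were counted by Jacobsen and Schmitt \cite{JS}. To our knowledge, the number of solutions below the critical value has remained open for all domains other than ellipsoids, even when $n=2$. For comparison, the bifurcation diagram of the Gelfand problem for the Laplacian is known in balls \cite{JL} and in certain classes of planar domains (see \cite{BJ} and the references there). Uniqueness for the Lane--Emden equation in convex planar domains was obtained only this year \cite{BCDT}, \cite{CLPZZ}.

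Our strategy comes from the recent paper of Pasinato and Sirakov \cite{PS}, who extended the Ambrosetti--Prodi theorem to uniformly elliptic Bellman operators. Their idea is to prove first that the solution set is {\it ordered}. If there are three solutions, the convexity of the equation then permits one to slide the means of the two extreme ones until they touch the middle one. In \cite{PS} the ordering comes from the strict monotonicity of the principal eigenvalue with respect to the domain, and this requires the zero order term to exceed that eigenvalue only by a small amount. There is no such smallness in \eqref{P}.

We show that for the Monge--Amp\`ere operator the ordering can be obtained instead from inequalities of Brunn--Minkowski type, with no smallness and with no symmetry or regularity of the domain. If two solutions cross, we deform one into the other with two independent parameters, one for each sign of the difference of their Legendre transforms. The potential energy is then a sum of two functions of one variable, while a negative power of it is jointly convex. These two facts turn out to be incompatible with the equation.

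Here is the result in the two model cases. More general statements are given in the next section.

\begin{theorem}\label{model}
Let $\Omega\subset\R^n$ be a bounded open convex set, $n\ge2$, and let
$$
f(s)=e^s\qquad\text{or}\qquad f(s)=s^q+s^p,\quad 0\le q<n<p .
$$
There is $\lambda^*>0$ with the following properties.

I. For some positive constants $c_n,C_n$ which depend only on $n$,
\begin{equation}\label{star}
c_n\,\sup_{s}\frac{s^n}{f(s)}\le\lambda^*|\Omega|^2\le C_n\,\sup_s\frac{s^n}{f(s)} .
\end{equation}

II. Problem \eqref{P} has
\begin{itemize}
\item exactly two nonzero convex solutions, which are strictly ordered, if $0<\lambda<\lambda^*$;
\item exactly one if $\lambda=\lambda^*$;
\item none if $\lambda>\lambda^*$.
\end{itemize}
\end{theorem}

\section{Main results and Examples}

The ordering principle will be stated for the more general problem
\begin{equation}\label{G}
\det D^2u=f(x,-u)\,k(Du)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
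\end{equation}
Here $f$ is defined on $\overline\Omega\times[0,b)$, with $0<b\le\infty$. A {\it solution} is a convex $u\in C(\overline\Omega)$ with $0<\|u\|_\infty<b$ which satisfies \eqref{G} in the sense of Aleksandrov. Thus the zero function is never counted. We always assume the first of the following hypotheses, and use the other two only where indicated.

\begin{enumerate}
\item[(H)] $f$ is continuous on $\overline\Omega\times[0,b)$, and is positive and locally Lipschitz in $\Omega\times(0,b)$. The function $k$ is positive and locally Lipschitz in $\R^n$.
\item[(B)] For some $m>n+1$ the function $f^{-1/m}$ is convex in $\Omega\times(0,b)$.
\item[(C)] $f=f(s)\in C^1(0,b)$, the function $E(s)=sf'(s)/f(s)$ is strictly increasing, and $E(0^+)<n<E(b^-)$. If $b<\infty$, then $f(s)\to\infty$ as $s\to b$.
\end{enumerate}

Hypothesis (B) holds for every log-concave $f$. Hypothesis (C) makes $\log f$ a strictly convex function of $\log s$, and plays the role that the convexity of the operator has in \cite{PS}. Monotonicity conditions on $E$ are familiar from the radial theory \cite{OS}. Since $f$ is bounded near zero, (C) implies $E(0^+)\ge0$, so that $f$ is increasing.

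We start with an elementary a priori bound. From now on $c_n,C_n$ denote positive constants which depend only on $n$.

\begin{theorem}\label{bound}
Assume $f=f(s)$ is nondecreasing. If $u$ solves \eqref{P} and $M=\|u\|_\infty$, then
\begin{equation}\label{est}
c_n\,\frac{M^n}{f(M)}\le\lambda|\Omega|^2\le C_n\,\frac{M^{2n}}{f(s)(M-s)^n}\qquad\text{for all }s\in(0,M).
\end{equation}
\end{theorem}

The next theorem is the ordering principle. It requires no monotonicity of $f$ and no structure of $k$.

\begin{theorem}\label{order}
Assume (B). If $u_0,u_1$ are distinct solutions of \eqref{G}, then either $u_0<u_1$ in $\Omega$ or $u_1<u_0$ in $\Omega$.
\end{theorem}

\begin{corollary}\label{uniq}
Assume (B) and $k\equiv1$. If $f(x,s)/s^n$ is strictly increasing in $s$ for each $x\in\Omega$, then \eqref{G} has at most one solution.
\end{corollary}

For $f=s^p$ this is Zhou's theorem. The corollary needs no homogeneity, and applies for instance to $f=h(x)s^ne^s$ with $h$ log-concave. Finally, we state the exact multiplicity result.

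\begin{theorem}\label{main}
Assume either that (B) and (C) hold, or that $f(s)=s^q+s^p$ with $0\le q<n<p$ and $b=\infty$. There is $\lambda^*>0$, which satisfies \eqref{star}, such that
\begin{enumerate}
\item for $0<\lambda<\lambda^*$, \eqref{P} has exactly two solutions $u_\lambda,U_\lambda$, and $U_\lambda<u_\lambda<0$ in $\Omega$;
\item for $\lambda=\lambda^*$, \eqref{P} has exactly one solution $u_{\lambda^*}=U_{\lambda^*}$;
\item for $\lambda>\lambda^*$, \eqref{P} has no solutions.
\end{enumerate}
The maps $\lambda\mapsto u_\lambda$ and $\lambda\mapsto U_\lambda$ are continuous from $(0,\lambda^*]$ to $C(\overline\Omega)$, and the first is strictly decreasing at each point of $\Omega$. As $\lambda\to0$ we have $\|u_\lambda\|_\infty\to0$ and $\|U_\lambda\|_\infty\to b$.
\end{theorem}

Hypotheses (B) and (C) are satisfied by
$$
s^qe^s\quad(0\le q<n),\qquad (1+s)^p\quad(p>n),\qquad (1-s)^{-\gamma}\quad(\gamma>n+1,\ b=1).
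$$
In particular Theorem \ref{main} contains Theorem \ref{model}. For the Gelfand problem \eqref{est} also gives $\|U_\lambda\|_\infty/|\log\lambda|\to1$ as $\lambda\to0$. The last example with $\gamma=n+2$ is the equation of affine spheres of elliptic type \cite{Kl}.

The function $s^q+s^p$ satisfies (C), but it violates (B) when $p$ is large, and it needs a separate argument. The usual form $\det D^2u=\mu|u|^q+|u|^p$ of this problem becomes \eqref{P} with $\lambda=\mu^{(p-n)/(p-q)}$, after dividing $u$ by $\mu^{1/(p-q)}$.

Convexity alone does not give an exact count. In Proposition \ref{counter} we show that for $f(s)=(1-s)^{-\gamma}$ with $\gamma=n^2/(n+2)$, problem \eqref{P} can have infinitely many solutions in a ball. This $f$ satisfies (C), and $f^{-1/\gamma}$ is convex. Since $\gamma>n-2$, the lower bound $n+1$ on $m$ in (B) cannot be replaced by $n-2$. We do not know the optimal bound.

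Some of our tools have been used before for other purposes. The concavity of integrals along segments of Legendre transforms, and its complex analogue, are a known source of uniqueness for {\it normalized} Monge--Amp\`ere equations, see \cite{BB}, \cite{CK}, \cite{GKY}, \cite{Kl}. Lemma \ref{norm} below is a result of that type. It puts all solutions on one curve, but does not say how often this curve meets a given value of $\lambda$. Lemma \ref{lin} is a local form of the nonlinear integration by parts in \cite{Le}, and Lemma \ref{slide} adapts the sliding argument of \cite{PS}. The main new steps are Theorem \ref{order} and Lemma \ref{local}.

Section 3 collects known facts, and Section 4 contains the proofs.

\section{Preliminaries}

We work with the concave function $v=-u$, which we also call a solution, and write $\M[v]=\det(-D^2v)$. We denote by $\C$ the cone of concave functions in $C(\overline\Omega)$ which vanish on $\partial\Omega$, and set $\C_b=\{v\in\C:0<\max v<b\}$. A function $v\in\C_b$ with maximum $M$ lies above a cone of height $M$ and base $\Omega$. Hence $v>0$ in $\Omega$ and
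\begin{equation}\label{cone}
|\{v>s\}|\ge(1-s/M)^n|\Omega|\quad(0<s<M),\qquad \int_\Omega v\ge\frac{M|\Omega|}{n+1}.
\end{equation}

The first result is classical, see \cite[Chapter 2]{Fi}.

\begin{theorem}[Aleksandrov]\label{alek}
If $D$ is a bounded open convex set, $v,w\in C(\overline D)$ are concave, $\M[v]\le\M[w]$ in $D$ and $v\le w$ on $\partial D$, then $v\le w$ in $D$. For each nonnegative $g\in C(\overline\Omega)$ there is a unique $v\in\C$ with $\M[v]=g$. The map $g\mapsto v$ is continuous in $C(\overline\Omega)$ and takes bounded sets into precompact sets.
\end{theorem}

\begin{theorem}[Caffarelli, see {\cite[Chapter 4]{Fi}}]\label{caff}
Let $D$ be a bounded open convex set, and let $v\in C(\overline D)$ be concave and constant on $\partial D$. If $\M[v]=g$ with $0<\Lambda^{-1}\le g\le\Lambda$, then $v$ is strictly concave and belongs to $C^{1,\alpha}_{\rm loc}(D)$ for some $\alpha>0$. If $g$ is also locally H\"older continuous, then so is $D^2v$. The interior estimates depend only on $n$, $\Lambda$, the H\"older bounds on $g$, and the diameter and inradius of $D$.
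\end{theorem}

\begin{remark}\label{reg}
Applying Theorem \ref{caff} in the sets $\{v>\eps\}$, we see that every solution of \eqref{G} is in $C^2(\Omega)$ and has $D^2v<0$. Also, if solutions of $(\mathcal P_{\lambda_j})$ converge uniformly to a solution of \eqref{P}, with $\lambda_j\to\lambda$, then they converge in $C^2_{\rm loc}(\Omega)$. The difference of two solutions of \eqref{G} satisfies a linear, locally uniformly elliptic equation with locally bounded coefficients. So by the strong maximum principle, $v_0\le v_1$ implies $v_0<v_1$ in $\Omega$ or $v_0\equiv v_1$.
\end{remark}

We will use two consequences of the Brunn--Minkowski theory.

\begin{theorem}[Borell \cite{Bo}, Brascamp--Lieb \cite{BL}]\label{bbl}
Let $U\subset\R^d\times\R^N$ be convex and $g:U\to(0,\infty)$. Assume that $G(\xi)=\int_{\{y:(\xi,y)\in U\}}g(\xi,y)\,dy$ is positive and finite on the projection of $U$ to $\R^d$.
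\begin{enumerate}
\item If $m>N$ and $g^{-1/m}$ is convex, then $G^{-1/(m-N)}$ is convex.
\item If $m>0$ and $g^{1/m}$ is concave, then $G^{1/(m+N)}$ is concave.
\end{enumerate}
\end{theorem}

\begin{theorem}[Brascamp--Lieb \cite{BL}, see also \cite{BoL}]\label{var}
Let $V\in C^2(\Omega)$, $D^2V>0$, and $e^{-V}\in L^1(\Omega)$. If $\zeta$ is bounded and locally Lipschitz in $\Omega$, and $\int_\Omega\zeta e^{-V}=0$, then
$$
\int_\Omega\zeta^2e^{-V}\le\int_\Omega\langle(D^2V)^{-1}D\zeta,D\zeta\rangle e^{-V}.
$$
\end{theorem}

We end this section with a standard estimate.

\begin{lemma}\label{john}
Let $D$ be a bounded open convex set, let $\Lambda>0$, and let $w\in C(\overline D)$ be concave and nonnegative. If $\M[w]\ge\Lambda$ in $D$, then $\Lambda|D|^2\le C_n(\max w)^n$. If $\M[w]\le\Lambda$ in $D$ and $w=0$ on $\partial D$, then $\Lambda|D|^2\ge c_n(\max w)^n$.
\end{lemma}

\begin{proof}
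For an ellipsoid $\mathcal E$, the concave quadratic $\psi$ with $\M[\psi]=\Lambda$ which vanishes on $\partial\mathcal E$ has $(\max\psi)^n=2^{-n}\Lambda|\mathcal E|^2/|B_1|^2$. By John's lemma there are ellipsoids $\mathcal E\subset D\subset\mathcal E'$ with $|\mathcal E'|=n^n|\mathcal E|$. Compare $w$ with the two corresponding quadratics.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{bound}]
The first inequality is Lemma \ref{john} with $D=\Omega$ and $\Lambda=\lambda f(M)$. For the second, apply that lemma to $v-s$ in $D=\{v>s\}$ with $\Lambda=\lambda f(s)$, and use \eqref{cone}.
\end{proof}

We turn to the ordering principle. For $v\in\C_b$ we set
$$
Z(v)=\int_\Omega F(x,v(x))\,dx,\qquad F(x,s)=\int_0^sf(x,t)\,dt .
$$
The first lemma is a Brunn--Minkowski inequality for $Z$ together with its equality case. Such equality cases were studied in general by Dubuc \cite{Du}. Here the classical transport argument gives a short proof.

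\begin{lemma}\label{bm}
Assume (B) and set $\kappa=1/(m-n-1)$. Let $w_r\in\C_b$, $r\in[0,1]$, be such that $(r,x)\mapsto w_r(x)$ is concave. Then $r\mapsto Z(w_r)^{-\kappa}$ is convex. If this function is constant, then $w_0=w_1$.
\end{lemma}

\begin{proof}
The set $U=\{(r,x,s):r\in[0,1],\ x\in\Omega,\ 0<s<w_r(x)\}$ is convex, and $Z(w_r)$ is the integral of $f$ over its section at $r$. The first statement is Theorem \ref{bbl} with $N=n+1$.

Assume $Z(w_r)\equiv z$. Fix a unit vector $e\in\R^n$, let $I=\{x\cdot e:x\in\Omega\}$, and set
$$
g_r(t)=\int_{\Omega\cap\{x\cdot e=t\}}F(x,w_r(x))\,d\mathcal H^{n-1}(x),\qquad t\in I .
$$
Each $g_r$ is positive and continuous in $I$. By Theorem \ref{bbl} with $N=n$, the function $g_r(t)^{-\sigma}$ is convex in $(r,t)$, where $\sigma=1/(m-n)\in(0,1)$. For $i=0,1$ define $t_i:(0,z)\to I$ by $\int_{\inf I}^{t_i(\tau)}g_i=\tau$, so that $t_i'=1/g_i(t_i)$. Then
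$$
z=\int_0^zg_{1/2}\Big(\frac{t_0+t_1}2\Big)\frac{t_0'+t_1'}2\,d\tau\ge\int_0^z\Big(\frac{(t_0')^\sigma+(t_1')^\sigma}2\Big)^{-1/\sigma}\,\frac{t_0'+t_1'}2\,d\tau .
$$
Since $\sigma<1$, the last integrand is at least $1$, with equality only where $t_0'=t_1'$. Hence $t_0'\equiv t_1'$. As $t_0(0^+)=t_1(0^+)$, we get $t_0=t_1$ and $g_0=g_1$. This holds for all $e$, so the functions $F(x,w_i(x))$, extended by zero outside $\Omega$, have the same Fourier transform. Since $F$ is strictly increasing in $s$, we conclude that $w_0=w_1$.
\end{proof}

Next we construct a path between two given functions.

\begin{lemma}\label{path}
Let $v_0,v_1\in\C_b\cap C^2(\Omega)$ satisfy $D^2v_i<0$. They can be joined by a family $v_r\in\C_b$, $r\in[0,1]$, with the following properties.
\begin{enumerate}
\item The function $(r,x)\mapsto v_r(x)$ is concave and continuous on $[0,1]\times\overline\Omega$. The derivative $\dot v_r=\partial_rv_r$ exists, and is bounded and continuous on $[0,1]\times\Omega$.
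\item The quantities
$$
J_i^\pm=\int_\Omega(\dot v_i)^\pm\,\frac{\M[v_i]}{k(-Dv_i)}\,dx,\qquad i=0,1,
$$
satisfy $J_0^+\le J_1^+$ and $J_1^-\le J_0^-$.
\item If $v_1>v_0$ somewhere, there is $x^+\in\Omega$ such that $\dot v_r(x^+)>0$ for all $r$. If $v_1<v_0$ somewhere, there is $x^-\in\Omega$ such that $\dot v_r(x^-)<0$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\R^n$ let
$$
h_i(y)=\max_{x\in\overline\Omega}\,(x\cdot y+v_i(x)),\qquad h_\Omega(y)=\max_{x\in\overline\Omega}x\cdot y,\qquad \eta=h_1-h_0,\qquad h_r=h_0+r\eta .
$$
The function $\eta$ is continuous and $|\eta|\le\|v_1-v_0\|_\infty$. Define
\begin{equation}\label{supc}
v_r(x)=\max\{(1-r)v_0(x_0)+rv_1(x_1)\::\:x_0,x_1\in\overline\Omega,\ (1-r)x_0+rx_1=x\}.
\end{equation}
This function is concave and upper semicontinuous on $\overline\Omega$, positive in $\Omega$, and zero on $\partial\Omega$. Hence $v_r\in\C_b$. Clearly $\max_{\overline\Omega}(x\cdot y+v_r(x))=h_r(y)$, so by Legendre duality
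\begin{equation}\label{infc}
v_r(x)=\inf_{y\in\R^n}\{h_0(y)+r\eta(y)-x\cdot y\},\qquad x\in\overline\Omega .
\end{equation}
Thus $v_r(x)$ is jointly concave, and is Lipschitz in $r$ uniformly in $x$.

Let $x\in\Omega$. Since $h_r(y)-x\cdot y\ge h_\Omega(y)-x\cdot y\ge\mathrm{dist}(x,\partial\Omega)|y|$, the infimum in \eqref{infc} is attained, and the minimizers are locally bounded in $(r,x)$. We claim the minimizer is unique. For $r=i\in\{0,1\}$ it is $-Dv_i(x)$. For $0<r<1$, fix a pair $x_0,x_1$ which is optimal in \eqref{supc}. One of its points, say $x_i$, lies in $\Omega$, because $v_r(x)>0$. Any minimizer $y$ satisfies
$$
(1-r)h_0(y)+rh_1(y)=(1-r)(x_0\cdot y+v_0(x_0))+r(x_1\cdot y+v_1(x_1)).
$$
Hence $x_i$ attains the maximum which defines $h_i(y)$, and $y=-Dv_i(x_i)$. The claim is proved, and it follows that the minimizer $y(r,x)$ is continuous on $[0,1]\times\Omega$. By \eqref{infc},
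$$
(r'-r)\,\eta(y(r',x))\le v_{r'}(x)-v_r(x)\le(r'-r)\,\eta(y(r,x)).
$$
So $\dot v_r(x)=\eta(y(r,x))$, which proves the first statement.

The map $-Dv_i$ is a diffeomorphism from $\Omega$ onto an open set $G_i$, so
$$
J_i^\pm=\int_{G_i}\frac{\eta^\pm(y)}{k(y)}\,dy .
$$
If $y\notin G_i$, the maximum which defines $h_i(y)$ is attained on $\partial\Omega$, so $h_i(y)=h_\Omega(y)\le h_{1-i}(y)$. Thus $\eta^+=0$ outside $G_1$ and $\eta^-=0$ outside $G_0$. This gives the second statement.

If $v_1>v_0$ somewhere, then $\eta(y)>0$ for some $y$, by \eqref{infc}. This $y$ lies in $G_1$, so $y=-Dv_1(x^+)$ and $\dot v_1(x^+)>0$ for some $x^+\in\Omega$. By concavity $\dot v_r(x^+)>0$ for all $r$. The point $x^-$ is found in the same way, starting from $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
By Remark \ref{reg} it is enough to show that $v_1-v_0$ does not change sign. Assume it does. With $v_r$ given by Lemma \ref{path}, set
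$$
a_\pm(r)=\int_\Omega f(x,v_r)(\dot v_r)^\pm\,dx .
$$
These functions are continuous and positive on $[0,1]$, by statements 1 and 3 of that lemma. The equation gives $a_\pm(i)=J_i^\pm$, so
\begin{equation}\label{ends}
a_+(0)\le a_+(1),\qquad a_-(1)\le a_-(0).
\end{equation}
On the triangle $\Delta=\{(\alpha,\beta):0\le\alpha\le\beta\le1\}$ we define
$$
w_{\alpha,\beta}=\max_{\alpha\le r\le\beta}v_r,\qquad W(\alpha,\beta)=Z(w_{\alpha,\beta}).
$$
Since $v_r(x)$ is jointly concave and continuous, $w_{\alpha,\beta}(x)$ is concave in $(\alpha,\beta,x)$ and $w_{\alpha,\beta}\in\C_b$. By Lemma \ref{bm}, $W^{-\kappa}$ is convex on $\Delta$.

For fixed $x\in\Omega$, the $C^1$ function $\varphi(r)=F(x,v_r(x))$ is nondecreasing on some interval $[0,r_x]$ and nonincreasing on $[r_x,1]$. In each of the cases $r_x<\alpha$, $\alpha\le r_x\le\beta$, $\beta<r_x$ we have
$$
\max_{[\alpha,\beta]}\varphi=\varphi(0)+\int_0^\beta(\varphi')^+-\int_0^\alpha(\varphi')^- .
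$$
Integrating over $\Omega$ we obtain
\begin{equation}\label{split}
W(\alpha,\beta)=W(0,0)+\int_0^\beta a_+(r)\,dr-\int_0^\alpha a_-(r)\,dr .
\end{equation}
By Proposition \ref{calc} in the Appendix, \eqref{ends}, \eqref{split} and the convexity of $W^{-\kappa}$ imply that $a_+$ and $a_-$ are constant.

Hence $W$ is constant on a segment in $\Delta$ with endpoints $(\alpha,\beta)$ and $(\alpha',\beta')$, where $\beta<\beta'$. By Lemma \ref{bm}, $w_{\alpha,\beta}=w_{\alpha',\beta'}$. But at the point $x^+$ these two functions take the values $v_\beta(x^+)<v_{\beta'}(x^+)$, a contradiction.
\end{proof}

The following lemma will be used both for Corollary \ref{uniq} and for the concave--convex problem.

\begin{lemma}\label{lin}
Let $v,\tilde v$ solve \eqref{G} with $k\equiv1$. Set $A=v^2\,\mathrm{cof}(-D^2v)$ and $\rho(x,s)=f(x,s)/s^n$. Then, in the weak sense,
\begin{equation}\label{pic}
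-\mathrm{div}\big(A\,D(\tilde v/v)\big)\ge\tilde v\,f(x,v)\log\frac{\rho(x,\tilde v)}{\rho(x,v)}\qquad\text{in }\Omega .
\end{equation}
The cut-off functions $\chi_\eps=\min\{1,(v/\eps-1)^+\}$ satisfy $\int_\Omega\langle AD\chi_\eps,D\chi_\eps\rangle\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The symmetric matrix $S=\mathrm{cof}(-D^2v)$ is continuous, and is divergence free in the sense of distributions. So the left-hand side of \eqref{pic} equals $v\,\mathrm{tr}(-SD^2\tilde v)-n\tilde vf(x,v)$. By the arithmetic-geometric mean inequality this is at least
$$
nv f(x,\tilde v)^{1/n}f(x,v)^{1-1/n}-n\tilde vf(x,v)=n\tilde vf(x,v)\left[\Big(\frac{\rho(x,\tilde v)}{\rho(x,v)}\Big)^{1/n}-1\right].
$$
Now use $n(t^{1/n}-1)\ge\log t$. For the second statement,
$$
\int_\Omega\langle AD\chi_\eps,D\chi_\eps\rangle\le4\eps\int_\Omega\langle SDv,D\chi_\eps\rangle=4n\eps\int_\Omega\chi_\eps f(x,v)\to0 . \qedhere
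$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniq}]
By Theorem \ref{order}, two distinct solutions can be labelled so that $v<\tilde v$. Then the right-hand side of \eqref{pic}, which we call $g$, is positive. Set $\zeta=\tilde v/v$ and test \eqref{pic} with $\chi_\eps^2/\zeta$. By the Cauchy--Schwarz inequality,
$$
\int_\Omega \frac{g\chi_\eps^2}{\zeta}\le\int_\Omega\Big(\frac{2\chi_\eps}{\zeta}\langle AD\zeta,D\chi_\eps\rangle-\frac{\chi_\eps^2}{\zeta^2}\langle AD\zeta,D\zeta\rangle\Big)\le\int_\Omega\langle AD\chi_\eps,D\chi_\eps\rangle .
$$
Letting $\eps\to0$ gives a contradiction.
\end{proof}

{\it In the rest of this section we assume the hypotheses of Theorem \ref{main}.} We speak of the first case when (B) and (C) are assumed, and of the second case when $f(s)=s^q+s^p$. In both cases (C) holds. We fix $q_0<n$ and $0<\delta<\min\{1,b\}$ such that
\begin{equation}\label{delta}
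E(s)\le q_0\qquad\text{for }0<s\le\delta .
\end{equation}
By (C), $f(s)/s^n\to\infty$ as $s\to0$, and also as $s\to\infty$ if $b=\infty$. If $b<\infty$, the convex function $f^{-1/m}$ tends to zero at $b$, so for some $c>0$
\begin{equation}\label{pole}
f(s)\ge c(b-s)^{-m}\qquad\text{for }b/2\le s<b .
\end{equation}

In the second case Theorem \ref{order} is not available, but a local version of it will suffice.

\begin{lemma}\label{local}
Let $v$ solve $(\mathcal P_{\lambda_0})$. If $\lambda$ is close enough to $\lambda_0$, any two distinct solutions of \eqref{P} which are close enough to $v$ in $C(\overline\Omega)$ are strictly ordered.
\end{lemma}

\begin{proof}
Only the second case needs a proof. If the statement fails, there is a sequence of triples $(\lambda,v_0,v_1)$ converging to $(\lambda_0,v,v)$, such that $v_0,v_1$ solve \eqref{P} and $v_1-v_0$ changes sign. We omit the index of the sequence. For $i=0,1$ set
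$$
\zeta_i=(1-v_{1-i}/v_i)^+,\qquad H_i=(-D^2v_i)^{-1},\qquad A_i=v_i^2f(v_i)H_i .
$$
Then $0\le\zeta_i\le1$, $\zeta_i\not\equiv0$, and $\zeta_0\zeta_1=0$.

We apply Lemma \ref{lin} to the pair $v_i,v_{1-i}$, with $\lambda f$ in place of $f$. Since $s\rho'/\rho=E-n$ is increasing, in the set $\{\zeta_i>0\}$ we get
$$
-\mathrm{div}(A_iD\zeta_i)\le v_{1-i}f(v_i)(E(v_i)-n)^+\log\frac{v_i}{v_{1-i}}\le B_i\zeta_i,
$$
where $B_i=v_if(v_i)(E(v_i)-n)^+$. Testing with $\chi_\eps^2\zeta_i$, where $\chi_\eps$ are the cut-off functions associated with $v_i$, we obtain
$$
\int_\Omega\langle A_iD(\chi_\eps\zeta_i),D(\chi_\eps\zeta_i)\rangle\le\int_\Omega B_i\zeta_i^2+\int_\Omega\langle A_iD\chi_\eps,D\chi_\eps\rangle .
$$
By Fatou's lemma,
\begin{equation}\label{unst}
\int_\Omega\langle A_iD\zeta_i,D\zeta_i\rangle\le\int_\Omega B_i\zeta_i^2,\qquad i=0,1 .
\end{equation}

Let $w=(v_0+v_1)/2$ and $H=(-D^2w)^{-1}$. We claim that, uniformly in $\{\zeta_i>0\}$,
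\begin{equation}\label{comp}
w^{p+2}H\le(1+o(1))A_i,\qquad B_i\le(1+o(1))(p-n)w^{p+1}.
\end{equation}
In this set $w\le v_i$ and $H\le2H_i$. At points where $v_i\le\delta$ we have $f(v_i)\ge2v_i^p$ and $B_i=0$, so \eqref{comp} holds there. The points where $v_i>\delta$ eventually lie in the compact set $\{v\ge\delta/2\}$, on which $v_0,v_1,w$ converge to $v$ in $C^2$, by Remark \ref{reg}. At these points \eqref{comp} follows from the inequalities $f(s)\ge s^p$ and
$$
f(s)(E(s)-n)=(p-n)s^p-(n-q)s^q\le(p-n)s^p .
$$

Choose $t>0$ so that $\zeta=\zeta_1-t\zeta_0$ satisfies $\int_\Omega\zeta w^{p+1}=0$. We apply Theorem \ref{var} with $V=-(p+1)\log w$, for which $D^2V\ge(p+1)(-D^2w)/w$. Together with \eqref{unst} and \eqref{comp}, this yields
$$
(p+1)\int_\Omega\zeta^2w^{p+1}\le\int_\Omega w^{p+2}\langle HD\zeta,D\zeta\rangle\le(1+o(1))(p-n)\int_\Omega\zeta^2w^{p+1},
$$
which is impossible.
\end{proof}

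We now use the convexity in (C). A {\it supersolution} of \eqref{P} is a function $w\in\C_b\cap C^2(\Omega)$ such that $\M[w]\ge\lambda f(w)$. The next lemma replaces the Hopf lemma, which is not available in our setting.

\begin{lemma}\label{bdry}
Let $v$ be a solution and $w$ a supersolution of \eqref{P}. If $w>v$ on the set $\{v\ge\delta\}$, then $w\ge v$ in $\Omega$.
\end{lemma}

\begin{proof}
We may assume $0\in\Omega$. For $\sigma<1$ close to $1$, the function $\tilde w(x)=w(\sigma x)$ is positive on $\overline\Omega$, is greater than $v$ on the compact set $\{v\ge\delta\}$, and satisfies $\M[\tilde w]\ge\sigma^{2n}\lambda f(\tilde w)$. Let $\tau=\max_{\overline\Omega}v/\tilde w$. If $\tau>1$, the maximum is attained at a point of $\Omega$ where $v<\delta$. At that point $-D^2v\ge-\tau D^2\tilde w\ge0$, so by \eqref{delta}
$$
f(v)\ge\tau^n\sigma^{2n}f(v/\tau)\ge\tau^{n-q_0}\sigma^{2n}f(v).
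$$
Thus in any case $\tau\le\sigma^{-2n/(n-q_0)}$. Let $\sigma\to1$.
\end{proof}

\begin{lemma}\label{slide}
If $v_1<v_2$ are solutions of \eqref{P}, there is no supersolution $v_3$ such that $v_3>v_2$ on $\{v_2\ge\delta\}$. In particular, \eqref{P} does not have three strictly ordered solutions.
\end{lemma}

\begin{proof}
Assume $v_3$ exists. By Lemma \ref{bdry}, $v_3\ge v_2>v_1$ in $\Omega$. The geometric means $w_\alpha=v_1^{1-\alpha}v_3^\alpha$, $\alpha\in[0,1]$, satisfy
$$
\frac{-D^2w_\alpha}{w_\alpha}=(1-\alpha)\frac{-D^2v_1}{v_1}+\alpha\,\frac{-D^2v_3}{v_3}+\alpha(1-\alpha)\,\xi\otimes\xi,\qquad\xi=D\log\frac{v_3}{v_1}.
$$
The function $\log\det$ is increasing and concave on positive definite matrices, and $\log f$ is strictly convex in $\log s$. Therefore
\begin{equation}\label{strict}
\M[w_\alpha]\ge\lambda f(v_1)^{1-\alpha}f(v_3)^\alpha>\lambda f(w_\alpha)\qquad\text{for }0<\alpha<1 .
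\end{equation}
Let $\alpha^*\in(0,1]$ be the least $\alpha$ such that $w_\alpha\ge v_2$ in $\Omega$. Then $w_{\alpha^*}>v_2$ on $\{v_2\ge\delta\}$. For $\alpha^*=1$ this is our assumption. For $\alpha^*<1$, at an interior contact point we would have $\M[w_{\alpha^*}]\le\M[v_2]=\lambda f(w_{\alpha^*})$, contrary to \eqref{strict}.

By compactness, $w_\alpha>v_2$ on $\{v_2\ge\delta\}$ for some $\alpha\in(0,\alpha^*)$. Lemma \ref{bdry} gives $w_\alpha\ge v_2$ in $\Omega$, which contradicts the definition of $\alpha^*$.
\end{proof}

Our next goal is to show that all solutions lie on one curve. For $v\in\C_b$ let $Tv\in\C$ be the solution of $\M[Tv]=f(v)$, so that \eqref{P} reads $v=\lambda^{1/n}Tv$. By Theorem \ref{alek}, $T$ is continuous and order preserving, and it takes $\{v\in\C_b:\max v\le M\}$ into a precompact set for each $M<b$. By \eqref{cone} and Lemma \ref{john}, applied in $\{v>\frac12\max v\}$,
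\begin{equation}\label{low}
(\max Tv)^n\ge c_n|\Omega|^2f(\tfrac12\max v).
\end{equation}

\begin{lemma}\label{iter}
If $w\in\C_b$ and $\lambda^{1/n}Tw\le w$, then \eqref{P} has a solution $v\le\lambda^{1/n}Tw$.
\end{lemma}

\begin{proof}
The sequence $w_0=w$, $w_{j+1}=\lambda^{1/n}Tw_j$ is nonincreasing and precompact, so it converges uniformly. By \eqref{low}, $M_j=\max w_j$ satisfies $M_j^n\ge M_{j+1}^n\ge c_n\lambda|\Omega|^2f(M_j/2)$. Since $f(s)/s^n\to\infty$ as $s\to0$, the limit is not zero. Hence it is a solution.
\end{proof}

We parametrize the solutions by the following functional on $\C_b$:
$$
R(v)=Z(v)\ \text{ in the first case},\qquad R(v)=\frac{Z_p(v)}{Z_q(v)}\ \text{ in the second case},
$$
where $Z_l(v)=\frac1{l+1}\int_\Omega v^{l+1}$. This functional is continuous, and is strictly increasing along rays. Moreover, along any sequence in $\C_b$,
\begin{equation}\label{proper}
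R(v)\to0\iff\max v\to0,\qquad R(v)\to\infty\iff\max v\to b .
\end{equation}
Indeed, let $M=\max v$. In the second case $R(v)$ is comparable to $M^{p-q}$, by \eqref{cone}. In the first case \eqref{cone} gives
$$
F(s)(1-s/M)^n|\Omega|\le Z(v)\le F(M)|\Omega|,\qquad 0<s<M .
$$
Taking $s=M/2$ we obtain all of \eqref{proper}, except that $M\to b<\infty$ implies $Z(v)\to\infty$. For this, set $\eps=b-M$ and $s=M-\eps$. Then $F(s)\ge\eps f(M-2\eps)$ for small $\eps$, and \eqref{pole} gives $Z(v)\ge c'\eps^{n+1-m}\to\infty$.

\begin{lemma}\label{norm}
If $v_i$ solves $(\mathcal P_{\lambda_i})$, $i=0,1$, and $R(v_0)=R(v_1)$, then $v_0=v_1$ and $\lambda_0=\lambda_1$.
\end{lemma}

\begin{proof}
Lemma \ref{path} with $k\equiv1$ gives, for any pair to which it applies and for which $\M[v_i]$ are bounded,
\begin{equation}\label{mono}
\int_\Omega\dot v_0\,\M[v_0]\le\int_\Omega\dot v_1\,\M[v_1].
\end{equation}
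In the first case let $\psi(r)=Z(v_r)$. Then \eqref{mono} says that $\lambda_0\psi'(0)\le\lambda_1\psi'(1)$. If $v_0\ne v_1$, then by Lemma \ref{bm} the function $\psi^{-\kappa}$ is convex and not constant. Since $\psi(0)=\psi(1)$, we get $\psi'(0)>0>\psi'(1)$, a contradiction.

In the second case the numbers $\theta_l=Z_l(v_i)/(Z_q(v_i)+Z_p(v_i))$, $l\in\{q,p\}$, do not depend on $i$. Set $w_i=t_iv_i$, where $t_i^{n+1}\lambda_i(Z_q(v_i)+Z_p(v_i))=1$. Then
$$
\M[w_i]=\theta_q\frac{w_i^q}{Z_q(w_i)}+\theta_p\frac{w_i^p}{Z_p(w_i)} .
$$
Join $w_0$ and $w_1$ by the path $w_r$ from Lemma \ref{path}. By the second part of Theorem \ref{bbl}, each $Z_l(w_r)^{1/(n+l+1)}$ is concave in $r$. So $\psi(r)=\theta_q\log Z_q(w_r)+\theta_p\log Z_p(w_r)$ is a sum of two concave functions. Now \eqref{mono} for $w_0,w_1$ says that $\psi'(0)\le\psi'(1)$, so both summands are affine. A concave function whose logarithm is affine is constant, and thus $Z_p(w_r)$ is constant. Lemma \ref{bm}, applied to the function $s^p$, gives $w_0=w_1$. Hence $v_0$ and $v_1$ lie on the same ray, and $v_0=v_1$.
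\end{proof}

\begin{prop}\label{curve}
For each $z>0$ there is exactly one pair $(\lambda(z),v^z)$ such that $v^z$ solves $(\mathcal P_{\lambda(z)})$ and $R(v^z)=z$. This pair depends continuously on $z$, in $\R\times C(\overline\Omega)$. Moreover, $\lambda(z)\to0$ as $z\to0$ and as $z\to\infty$.
\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{norm}. By \eqref{proper} there are $0<M_1<M_2<b$ such that $R(v)=z$ implies $M_1\le\max v\le M_2$. By \eqref{cone}, all such $v$ belong to the closed convex set
$$
X=\Big\{v\in\C\::\:\max v\le M_2,\ \int_\Omega v\ge\frac{M_1|\Omega|}{n+1}\Big\}\subset\C_b .
$$
For each $w\in\C\setminus\{0\}$ there is a unique $t(w)>0$ with $R(t(w)w)=z$. Since $R$ is continuous and strictly increasing along rays, $t(w)$ is continuous in $w$. The closure of $T(X)$ is compact, and by \eqref{low} it does not contain zero. So Schauder's theorem gives a fixed point of the map $v\mapsto t(Tv)\,Tv$ in $X$. This fixed point solves \eqref{P} with $\lambda=t(Tv)^n$, and has $R(v)=z$.

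Let $z_j\to z>0$. By \eqref{proper} and \eqref{est}, the numbers $\max v^{z_j}$ and $\lambda(z_j)$ stay in compact subsets of $(0,b)$ and $(0,\infty)$, respectively. So the sequence $(\lambda(z_j),v^{z_j})$ is precompact. Each of its limit points is a solution with $R=z$, and continuity follows from uniqueness.

Finally, set $M=\max v^z$. If $M\to0$, or if $M\to b=\infty$, then \eqref{est} with $s=M/2$ shows that $\lambda(z)\to0$. If $M\to b<\infty$, then \eqref{est} with $s=2M-b$, together with \eqref{pole}, gives $\lambda(z)\le C(b-M)^{m-n}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{curve}, the solutions of \eqref{P} are in bijection with the roots of $\lambda(z)=\lambda$. Let $\lambda^*=\max_z\lambda(z)$, and let $v^*$ be a solution of $(\mathcal P_{\lambda^*})$. The upper bound in \eqref{star} is \eqref{est} with $s=M/2$. The lower bound also follows from \eqref{est}, since $\max v^z$ takes every value in $(0,b)$.

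We claim that $\lambda(\cdot)$ is injective near each $z_0$ such that $\lambda(z_0)<\lambda^*$. If it is not, by Lemma \ref{local} there are $\lambda_j\to\lambda(z_0)$, $\lambda_j<\lambda^*$, and solutions $v_j<\tilde v_j$ of $(\mathcal P_{\lambda_j})$ which both converge to $v^{z_0}$. The function $w=\min\{v_j,v^*\}$ is in $\C_b$, and since $T$ preserves the order,
$$
\lambda_j^{1/n}Tw\le\min\{v_j,(\lambda_j/\lambda^*)^{1/n}v^*\}\le w .
$$
By Lemma \ref{iter}, $(\mathcal P_{\lambda_j})$ has a solution below both $v_j$ and $(\lambda_j/\lambda^*)^{1/n}v^*$. This solution is $v_j$, for otherwise there would be three strictly ordered solutions. Hence $v_j\le(\lambda_j/\lambda^*)^{1/n}v^*$, and in the limit $v^{z_0}<v^*$ in $\Omega$. It follows that, for large $j$, $\tilde v_j<v^*$ on the compact set $\{v^{z_0}\ge\delta/2\}$, which contains $\{\tilde v_j\ge\delta\}$. As $v^*$ is a supersolution of $(\mathcal P_{\lambda_j})$, this contradicts Lemma \ref{slide}. The claim is proved.

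Thus $\lambda(\cdot)$ is strictly monotone on each component of the open set $\{z:\lambda(z)<\lambda^*\}$. No such component can lie between two maximum points, so the set of maximum points is a compact interval. If this interval were not a point, Lemma \ref{local} would give three strictly ordered solutions of $(\mathcal P_{\lambda^*})$, contrary to Lemma \ref{slide}. So there is $z^*$ such that $\lambda(z)$ increases strictly from $0$ to $\lambda^*$ on $(0,z^*]$, and decreases strictly from $\lambda^*$ to $0$ on $[z^*,\infty)$. This gives the number of solutions for each $\lambda$.

Let $-u_\lambda$ and $-U_\lambda$ be the solutions $v^z$ with $\lambda(z)=\lambda$ and $z\le z^*$, $z\ge z^*$, respectively. Their continuity and their limits as $\lambda\to0$ follow from Proposition \ref{curve} and \eqref{proper}. For $\lambda<\lambda^*$, Lemma \ref{iter} applied to $\min\{-u_\lambda,-U_\lambda\}$ gives a solution below both, which must be one of the two. So they are strictly ordered. By continuity the order is the same for all $\lambda<\lambda^*$, and letting $\lambda\to0$ we see that $-u_\lambda<-U_\lambda$. Finally, for $\lambda<\lambda'\le\lambda^*$, Lemma \ref{iter} applied to $-u_{\lambda'}$ gives $-u_\lambda\le(\lambda/\lambda')^{1/n}(-u_{\lambda'})$. This proves the monotonicity.
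\end{proof}

\section{Appendix}

We first prove the fact about convex functions which was used in the proof of Theorem \ref{order}.

\begin{prop}\label{calc}
Let $a_\pm$ be positive continuous functions on $[0,1]$ which satisfy \eqref{ends}. Let $W:\Delta\to(0,\infty)$ satisfy \eqref{split}, and assume $W^{-\kappa}$ is convex for some $\kappa>0$. Then $a_+$ and $a_-$ are constant.
\end{prop}

\begin{proof}
Set $P=1/a_+$ and $Q=-1/a_-$. The convexity of $W^{-\kappa}$ on the sides $\alpha=0$ and $\beta=1$ of $\Delta$ means that $W(0,r)^{\kappa+1}P(r)$ and $W(r,1)^{\kappa+1}Q(r)$ are nondecreasing. Since $W$ is positive and of class $C^1$, there is $C$ such that
\begin{equation}\label{semi}
P(r)+Cr\quad\text{and}\quad Q(r)+Cr\quad\text{are nondecreasing.}
\end{equation}
In particular $P$ and $Q$ are differentiable almost everywhere, and the singular parts of their distributional derivatives are nonnegative.

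Let $r\in(0,1)$ be a point where both are differentiable, and let $(\xi,\zeta)\in\R^2$. After replacing $(\xi,\zeta)$ by its opposite if necessary, the point $(r+\tau\zeta Q(r),\,r+\tau\xi P(r))$ lies in $\Delta$ for small $\tau\ge0$. By \eqref{split}, the value of $W$ at this point is
$$
W(r,r)+\tau(\xi+\zeta)-\frac{\tau^2}2\big(P'(r)\xi^2+Q'(r)\zeta^2\big)+o(\tau^2).
$$
The coefficient of $\tau^2$ in the corresponding expansion of the convex function $W^{-\kappa}$ is nonnegative. Hence
\begin{equation}\label{form}
P'(r)\xi^2+Q'(r)\zeta^2+\frac{\kappa+1}{W(r,r)}(\xi+\zeta)^2\ge0\qquad\text{for all }(\xi,\zeta)\in\R^2 .
\end{equation}
Taking $(\xi,\zeta)=(1,-1)$ we get $P'+Q'\ge0$ almost everywhere, so $P+Q$ is nondecreasing. By \eqref{ends}, $P(1)\le P(0)$ and $Q(1)\le Q(0)$. Thus $P+Q$ is constant, and then \eqref{semi} shows that $P$ and $Q$ are Lipschitz. For almost every $r$ the nonnegative form \eqref{form} now vanishes at $(1,-1)$, so its gradient vanishes there too. This gives $P'(r)=Q'(r)=0$.
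\end{proof}

The last statement is the example announced in Section 2. Its proof is a phase plane argument of the kind introduced in \cite{Ge}, \cite{JL}.

\begin{prop}\label{counter}
Let $\Omega=B_1$ and $f(s)=(1-s)^{-\gamma}$, with $\gamma=n^2/(n+2)$. For some $\lambda>0$ problem \eqref{P} has infinitely many solutions.
\end{prop}

\begin{proof}
Let $w$ solve $w'(r)^n=n\int_0^rt^{n-1}w(t)^{-\gamma}dt$, $w(0)=1$, $w'\ge0$. This function exists locally by the contraction principle, and globally since $w'(r)\le r$. It satisfies $w''(w'/r)^{n-1}=w^{-\gamma}$. In the variable $\log r$, the positive functions $X=rw'/w$ and $Y=rw''/w'$ solve
$$
\dot X=X(1-X+Y),\qquad \dot Y=Y(n-\gamma X-nY).
$$
This system has the equilibrium $(X_0,Y_0)=(\frac{n+2}{n+1},\frac1{n+1})$. The function
$$
L=\gamma(X-X_0\log X)+Y-Y_0\log Y
$$
is proper in the open quadrant, and $\dot L=-\gamma(X-X_0)^2-n(Y-Y_0)^2$. So the orbit converges to $(X_0,Y_0)$ as $r\to\infty$. It is not constant, because $X\to0$ as $r\to0$. The eigenvalues of the linearized system are $-1\pm i\sqrt{(n-1)/(n+1)}$, so the orbit spirals around the equilibrium. Therefore $X^nY=r^{2n}w^{-n-\gamma}$ takes the value $\lambda=X_0^nY_0$ at infinitely many points $r_j$. The functions $u_j(x)=w(r_j|x|)/w(r_j)-1$ are distinct solutions of \eqref{P}.
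\end{proof}

\end{document}
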